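\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Sharp Trapping Threshold for Bernoulli Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
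\subjclass[2020]{Primary 37B05, 37B10; Secondary 05D40, 05C69}
\keywords{Disjointness, Bernoulli flow, independent sets, Lov\'asz Local Lemma}

\begin{document}

\begin{abstract}
Bernshteyn derived the disjointness of the Bernoulli shift $k^\Gamma$ from all minimal $\Gamma$-flows from the following fact: a union of sufficiently many translates of a cylinder set always contains an orbit. For a cylinder on $d$ coordinates, his proof needs exponentially many translates. We show that the optimal number, over all infinite groups $\Gamma$, is
\[
\frac{2d^2\ln d}{k\ln(k/(k-1))} \,+\, O(d^2\ln\ln d).
\]
For $k=2$ the main term is $d^2\log_2 d$, and the order of the error term cannot be reduced. The same number is the threshold in a quantitative form of Bernoulli disjointness that holds for all flows, minimal or not.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\Gamma$ is an infinite discrete group of any cardinality, and an integer $k\geq 2$ also stands for the alphabet $\set{0,\ldots,k-1}$. By a \emphd{$\Gamma$-flow} we mean an action of $\Gamma$ by homeomorphisms on a nonempty compact Hausdorff space; it is \emphd{minimal} when all orbits are dense. The \emphd{Bernoulli shift} is the flow $k^\Gamma$ with the action $(\gamma\cdot x)(\delta)\defeq x(\delta\gamma)$. Following Furstenberg \cite{Fur}, we call a closed invariant subset of $X\times Y$ with full projections a \emphd{joining} of the flows $X$ and $Y$, and we call $X$ and $Y$ \emphd{disjoint} if no proper subset of $X \times Y$ is a joining. The next theorem is due to Furstenberg in the case $\Gamma=\Z$.

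\begin{theo}[Glasner--Tsankov--Weiss--Zucker \cite{GTWZ}]\label{theo:GTWZ}
The shift $2^\Gamma$ is disjoint from every minimal $\Gamma$-flow.
\end{theo}

Bernshteyn showed that Theorem~\ref{theo:GTWZ} is a consequence of a property of the shift alone. In his terminology, a set \emphd{traps} a point if it includes the entire orbit of that point.

\begin{theo}[Bernshteyn \cite{Ber}]\label{theo:Ber}
If $V\subseteq k^\Gamma$ is open and nonempty, then $F\cdot V$ traps a point whenever the finite set $F\subset\Gamma$ has sufficiently many elements.
\end{theo}

This note determines how many elements are needed. A \emphd{pattern} of \emphd{size} $d$ is a map $\phi\colon D\to k$, where $D\subset\Gamma$ and $|D|=d$. Every nonempty open subset of $k^\Gamma$ includes a cylinder $V_\phi\defeq\set{x\in k^\Gamma : x\supset\phi}$. Let $n_\Gamma(k,d)$ be the least $n$ such that $F\cdot V_\phi$ traps a point for all patterns $\phi$ of size at most $d$ and all finite $F\subset\Gamma$ with $|F|\geq n$. Let $n(k,d)$ be the maximum of $n_\Gamma(k,d)$ over all infinite groups $\Gamma$. The proof in \cite{Ber} gives
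\[
n(k,d)\,=\,O(d^3k^d\ln k),
\]
and we know of no better estimate in the literature. For countable $\Gamma$, Bernshteyn and Frisch \cite{BF} have extended Theorem~\ref{theo:Ber} to Borel complete sections in the free part of $2^\Gamma$, but their argument is by contradiction and does not give a bound. Set
\[
\lambda_k\,\defeq\,k\ln\frac{k}{k-1},\qquad\text{so that}\qquad 1<\lambda_k\leq 2\ln 2.
\]

\begin{theo}\label{theo:main}
For every fixed $k\geq 2$,
\[
n(k,d)\,=\,\frac{2}{\lambda_k}\,d^2\ln d\,+\,O(d^2\ln\ln d).
\]
In particular, $n(2,d)=d^2\log_2d+O(d^2\ln\ln d)$.
\end{theo}

Theorem~\ref{theo:main} combines two more precise results. The upper bound is uniform in the alphabet.

\begin{theo}\label{theo:upper}
There is an absolute constant $d_0$ with the following property. Let $k\geq 2$ and $d\geq d_0$, let $\phi$ be a pattern of size at most $d$, and let $F\subset\Gamma$ be a finite set with
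\[
|F|\,\geq\,\frac{d^2}{\lambda_k}\,(2\ln d+13\ln\ln d).
\]
Then $F\cdot V_\phi$ traps a point.
\end{theo}

The lower bounds show in addition that the error term in Theorem~\ref{theo:main} has the right order when $k=2$, and that $n_\Gamma(k,d)$ has order $d^2\ln d$ for a wide class of groups, including $\Z$.

\begin{theo}\label{theo:lower}
Fix $k\geq 2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:a} If every finite group embeds in $\Gamma$, then $n_\Gamma(k,d)\geq (2/\lambda_k)\,d^2\ln d-O(d^2\ln\ln d)$.
\item\label{item:b} Under the same assumption, for infinitely many $d$,
\[
n_\Gamma(2,d)\,\geq\, d^2\left(\log_2d+\tfrac12\log_2\log_2d-O(1)\right).
\]
\item\label{item:c} If there is no finite bound on the orders of the abelian subgroups of $\Gamma$, then $n_\Gamma(k,d)=\Omega(d^2\ln d)$, with a constant depending on $\Gamma$. If there is no finite bound on the orders of its cyclic subgroups, then $n_\Gamma(k,d)\geq(1/2-o(1))\,d^2\ln d$.
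\end{enumerate}
\end{theo}

Parts \ref{item:a} and \ref{item:b} apply, for instance, to the group of finitely supported permutations of $\Z$. We do not determine the leading constant for $\Gamma=\Z$, nor the order of $n_\Gamma(k,d)$ for the groups of bounded exponent that \ref{item:c} leaves out.

These results yield a sharp form of Theorem~\ref{theo:GTWZ} in which minimality is not assumed. Call a subset $U$ of a $\Gamma$-flow \emphd{$n$-deep} if there is a finite set $F\subset\Gamma$ with $|F|\geq n$ such that $\bigcap_{\sigma\in F}\sigma\cdot U$ meets every orbit. In a minimal flow, every nonempty open set is $n$-deep for all $n$.

\begin{corl}\label{corl:disj}
Let $d\geq d_0$ and $n\geq (d^2/\lambda_k)(2\ln d+13\ln\ln d)$. If $X$ is any $\Gamma$-flow, $U\subseteq X$ is an $n$-deep open set, and $\phi$ is a pattern of size at most $d$, then every joining of $X$ and $k^\Gamma$ meets $U\times V_\phi$. The least $n$ for which this statement holds is exactly $n_\Gamma(k,d)$.
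\end{corl}

Let us indicate where $\lambda_k$ comes from. To trap a point, one needs a set that meets every right translate of $F^{-1}$ and is independent in the graph recording which copies of $\phi$ conflict. For pairwise disjoint target sets, this is the independent transversal problem, whose extremal examples are built from complete bipartite graphs \cite{Hax,ST}. Our targets overlap, and our extremal graphs are disjoint unions of complete $k$-partite graphs with parts of size about $d^2/k$. If one part is chosen at random in each component, then a union of $t$ parts from different components is missed with probability $(1-1/k)^t$. The threshold is reached when this probability is about $d^{-2}$.

Corollary~\ref{corl:disj} is obtained in \S\ref{sec:reduction}. After recalling the Lov\'asz Local Lemma in \S\ref{sec:LLL}, we prove the upper bound in \S\ref{sec:upper} and the lower bounds in \S\ref{sec:lower}.

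\section{Derivation of Corollary~\ref{corl:disj} from Theorem~\ref{theo:upper}}\label{sec:reduction}

By Theorem~\ref{theo:upper}, it is enough to prove the last sentence of the corollary. Suppose that $n\geq n_\Gamma(k,d)$. Here we argue as in \cite[\S2]{Ber}. Let $Z$ be a joining, let $F$ witness that $U$ is $n$-deep, and pick $(x,y)\in Z$ with $y$ trapped in $F\cdot V_\phi$. Some $\gamma\in\Gamma$ moves $x$ into $\bigcap_{\sigma\in F}\sigma\cdot U$, and $\gamma\cdot y\in\sigma\cdot V_\phi$ for some $\sigma\in F$. The point $\sigma^{-1}\gamma\cdot(x,y)$ of $Z$ then lies in $U\times V_\phi$.

If $n<n_\Gamma(k,d)$, take $F$ with $|F|\geq n$ and $\phi$ of size at most $d$ such that $F\cdot V_\phi$ traps no point. Let $X\defeq k^\Gamma$ and $U\defeq X\setminus V_\phi$. The set $\bigcap_{\sigma\in F}\sigma\cdot U=X\setminus (F\cdot V_\phi)$ meets every orbit, so $U$ is an $n$-deep open set. The diagonal is a joining that misses $U\times V_\phi$. This proves the corollary.

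To recover Theorem~\ref{theo:GTWZ}, let $U$ be a nonempty open set in a minimal flow $X$. Finitely many translates of $U$ cover $X$, so for each $x \in X$, finitely many left translates of $\set{\gamma : \gamma\cdot x\in U}$ cover $\Gamma$. Hence $x\in\sigma\cdot U$ for infinitely many $\sigma$. The intersection of any finitely many of these sets $\sigma\cdot U$ is open and nonempty, and so it meets every orbit. Thus $U$ is $n$-deep for all $n$, and every joining of $X$ and $k^\Gamma$ is dense in $X\times k^\Gamma$.

\section{The Lov\'asz Local Lemma}\label{sec:LLL}

We use the following version of the Local Lemma; see \cite[Corollary 5.1.2]{AS}.

\begin{theo}[Erd\H{o}s--Lov\'asz \cite{EL}]\label{theo:LLL}
Consider a family of independent random variables and finitely many events $B_i$, where $B_i$ is determined by a set $S_i$ of the variables. Suppose that $\Prob[B_i]\leq p$ for all $i$, and that for each $i$ there are at most $b$ indices $j$, counting $j=i$, with $S_i\cap S_j\neq\varnothing$. If $b\geq 1$ and $epb<1$, then with positive probability none of the events occurs.
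\end{theo}

We also need a tail bound. If $\xi$ is a Poisson variable with mean at most $\mu$, then
\begin{equation}\label{eq:tail}
\Prob[\xi> 3\mu]\,\leq\, e^{-3\mu}\,\E\, e^{\xi}\,\leq\, e^{(e-4)\mu}\,\leq\, e^{-\mu}.
\end{equation}

\section{Proof of Theorem~\ref{theo:upper}}\label{sec:upper}

Extending $\phi$ only shrinks $V_\phi$, so we may assume that its domain $D$ has exactly $d$ elements. Write
\[
\lambda\defeq\lambda_k\qquad\text{and}\qquad\theta\defeq\lambda/d^2.
\]
The \emphd{conflict graph} has vertex set $\Gamma$, with $\alpha$ adjacent to $\beta$ if $\delta\alpha=\delta'\beta$ for some $\delta,\delta'\in D$ such that $\phi(\delta)\neq\phi(\delta')$. This graph has no loops. Let $N(\alpha)$ be the set of neighbors of $\alpha$, and put
\[
N[\alpha]\defeq N(\alpha)\cup\set{\alpha},\qquad N[W]\defeq\bigcup_{\alpha\in W}N[\alpha],\qquad \deg_W(\alpha)\defeq|N(\alpha)\cap W|.
\]
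Note that $|N[\alpha]|\leq d(d-1)+1\leq d^2$.

If $A\subseteq\Gamma$ is independent, then the requirements $x(\delta\alpha)=\phi(\delta)$, for $\delta\in D$ and $\alpha\in A$, are consistent. Hence some $x\in k^\Gamma$ satisfies $\alpha\cdot x\in V_\phi$ for all $\alpha\in A$. For this $x$, we have $\gamma\cdot x\in F\cdot V_\phi$ whenever $A$ meets the set
\[
W_\gamma\,\defeq\, F^{-1}\gamma.
\]
Since $F\cdot V_\phi$ is closed and $k^\Gamma$ is compact, \emph{it suffices to find, for each finite $\Sigma\subset\Gamma$, an independent set that meets $W_\gamma$ for all $\gamma\in\Sigma$.}

\subsection{An inequality for the conflict graph}

The value of $\lambda_k$ enters through the next lemma.

\begin{lemma}\label{lemma:drift}
Every finite set $W\subset\Gamma$ satisfies
\[
\sum_{\alpha\notin W}\left(e^{\theta\deg_W(\alpha)}-1\right)\,\leq\,|W|.
\]
\end{lemma}

\begin{proof}
Let $g(u)\defeq(1-u)(e^{\lambda u}-1)$. On $[0,1]$ we have $g''(u)=\lambda e^{\lambda u}(\lambda(1-u)-2)<0$. Thus $g$ is concave there, and it is subadditive because $g(0)=0$. With $p_i\defeq|\phi^{-1}(i)|/d$, concavity gives
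\begin{equation}\label{eq:concave}
\sum_{i<k}g(p_i)\,\leq\,k\,g(1/k)\,=\,1.
\end{equation}
From now on, $i$ ranges over the symbols with $p_i>0$. We claim that if $0\leq w_i\leq p_i$ and $w=\sum_iw_i$, then
\begin{equation}\label{eq:box}
\sum_i(p_i-w_i)\left(e^{\lambda(w-w_i)}-1\right)\,\leq\,\sum_i\frac{w_i}{p_i}\,g(p_i).
\end{equation}
As a function of a single variable $w_j$, the $j$-th term on the left is affine, the other terms on the left are convex, and the right side is affine. It is therefore enough to check \eqref{eq:box} when each $w_i$ is $0$ or $p_i$. In that case it reads $g(w)\leq\sum_ig(w_i)$, which holds by subadditivity.

For $s\in\Gamma$, define
\[
w_i(s)\,\defeq\,\frac1d\,\left|\set{\delta\in\phi^{-1}(i) : \delta^{-1}s\in W}\right|\qquad\text{and}\qquad w(s)\,\defeq\,\sum_iw_i(s).
\]
Then $0\leq w_i(s)\leq p_i$ and $\sum_sw_i(s)=p_i|W|$. Counting the neighbors of $\alpha$ in $W$ according to a position $\delta\alpha$ at which the conflict takes place, we get
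\[
\theta\deg_W(\alpha)\,\leq\,\frac1d\sum_{\delta\in D}\lambda\left(w(\delta\alpha)-w_{\phi(\delta)}(\delta\alpha)\right).
\]
By Jensen's inequality,
\[
e^{\theta\deg_W(\alpha)}-1\,\leq\,\frac1d\sum_{\delta\in D}\left(e^{\lambda(w(\delta\alpha)-w_{\phi(\delta)}(\delta\alpha))}-1\right).
\]
Sum this over $\alpha\notin W$. For given $s$ and $i$, there are exactly $d(p_i-w_i(s))$ pairs $(\alpha,\delta)$ with $\alpha\notin W$, $\delta\alpha=s$, and $\phi(\delta)=i$. By \eqref{eq:box} and \eqref{eq:concave}, the sum in the lemma is therefore at most
\[
\sum_s\sum_i(p_i-w_i(s))\left(e^{\lambda(w(s)-w_i(s))}-1\right)\,\leq\,\sum_s\sum_i\frac{w_i(s)}{p_i}\,g(p_i)\,=\,|W|\sum_ig(p_i)\,\leq\,|W|.\qedhere
\]
\end{proof}

\subsection{A random independent set}

Give each vertex a clock that rings according to a Poisson process of rate $\theta$ on a time interval $[0,T]$, independently of all other clocks. A vertex \emphd{wins} if its clock has a ring that strictly precedes all the rings at its neighbors. The winners form an independent set, and whether $\alpha$ wins depends only on the clocks in $N[\alpha]$. This is a time-limited version of the random set in the usual proof of the Caro--Wei bound \cite{AS}.

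\begin{lemma}\label{lemma:clocks}
The probability $\mu_T(W)$ that a finite set $W\subset\Gamma$ contains no winner is at most
\[
h_T(W)\,\defeq\,\exp\left(-(1-e^{-T})\,\theta|W|\right).
\]
\end{lemma}

\begin{proof}
We use induction on $|W|$, for all $T$ simultaneously. The case $W=\varnothing$ is trivial. Let $W\neq\varnothing$, and put $b\defeq|N[W]|$ and $\partial W\defeq N[W]\setminus W$. Consider the first ring in $N[W]$, if there is one. If it is at a vertex of $W$, that vertex wins. If it is at $\alpha\in\partial W$, then no vertex of $W\cap N(\alpha)$ wins, while a vertex of $W\setminus N(\alpha)$ wins exactly when it wins in the process restarted at that moment. Hence
\begin{equation}\label{eq:renewal}
\mu_T(W)\,=\,e^{-\theta bT}+\int_0^Te^{-\theta b(T-u)}\,\theta\sum_{\alpha\in\partial W}\mu_u(W\setminus N(\alpha))\,du.
\end{equation}
Each set $W\setminus N(\alpha)$ here is smaller than $W$. Let $c\defeq 1-e^{-u}$. Since $e^{cy}-1\leq c(e^y-1)$ by convexity, Lemma~\ref{lemma:drift} yields
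\begin{align*}
\theta\sum_{\alpha\in\partial W}h_u(W\setminus N(\alpha))-\theta b\,h_u(W)\,&=\,\theta\,h_u(W)\left(\sum_{\alpha\in\partial W}\left(e^{c\theta\deg_W(\alpha)}-1\right)-|W|\right)\\
&\leq\,(c-1)\,\theta|W|\,h_u(W)\,=\,\frac{\partial}{\partial u}h_u(W).
\end{align*}
By the inductive hypothesis, the integrand in \eqref{eq:renewal} is thus at most $e^{-\theta bT}\frac{\partial}{\partial u}\bigl(e^{\theta bu}h_u(W)\bigr)$. Integrating and using $h_0(W)=1$, we obtain $\mu_T(W)\leq h_T(W)$.
\end{proof}

\subsection{Exposing the clocks in two rounds}

Let $n\defeq|F|$ and $t\defeq\theta n$. After passing to a subset of $F$, we may assume that
\begin{equation}\label{eq:t}
2\ln d+13\ln\ln d\,\leq\,t\,\leq\,3\ln d.
\end{equation}
Here and in the rest of this section, $d$, and hence $t$, is larger than a suitable absolute constant.

The events ``$W_\gamma$ contains no winner'' have too many dependencies for a direct application of the Local Lemma to give the right constant. We first reduce the dependencies by passing to a sparse random set of vertices. Random sparsification of this sort has been used for independent transversals, for example in \cite{LS}. The point here is to show that it does little harm to the estimate in Lemma~\ref{lemma:clocks}.

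Set $L\defeq t^3$ and $T\defeq 2\ln t$. In the \emphd{first round}, each vertex independently receives a Poisson number of \emphd{tokens}, with mean $\theta L$. In the \emphd{second round}, each token independently receives a uniformly random time in $[0,L]$. A token is \emphd{active} if its time is at most $T$. The clock at a vertex rings at the times of its active tokens, and winners are defined as before. Let $Q(W)$ be the conditional probability, given the first round, that $W$ contains no winner. It is a function of the numbers of tokens at the vertices of $N[W]$.

\begin{lemma}\label{lemma:moment}
If $|W|=n$, then $\Prob[Q(W)>te^{-t}]\leq(e^2/t)^t$.
\end{lemma}

\begin{proof}
Let $j\defeq\lceil t\rceil$ and $\eta\defeq T/L$. Perform the first round once, and follow it by $j$ independent runs of the second round. Then $\E[Q(W)^j]$ is the probability that $W$ contains no winner in any of the runs.

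Call a token \emph{private to run $i$} if it is active in run $i$ and in no other run, and call it \emph{shared} if it is active in at least two runs. By the splitting property of Poisson variables, the $j$ families of private tokens and the family of shared tokens are mutually independent. At each vertex, the ringing times of the tokens private to run $i$ form a Poisson process of rate $\theta(1-\eta)^{j-1}$ on $[0,T]$. After rescaling time, this is a process of rate $\theta$ on $[0,T']$, where
\[
T'\,\defeq\,(1-\eta)^{j-1}T\,\geq\,(1-j\eta)T\,\geq\,\ln t.
\]

Condition on the shared tokens. Let $W^{(i)}$ consist of those vertices of $W$ that have no neighbor carrying a shared token active in run $i$. If a vertex of $W^{(i)}$ wins when only the tokens private to run $i$ are considered, then it wins in run $i$. By Lemma~\ref{lemma:clocks} and the bound $\theta|W^{(i)}|\leq t$, the conditional probability that no run has a winner in $W$ is at most
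\[
\prod_{i=1}^j\exp\left(-(1-1/t)\,\theta|W^{(i)}|\right)\,\leq\,\prod_{i=1}^j\exp\left(1-\theta|W^{(i)}|\right)\,\leq\,e^{j(1-t)+Y}.
\]
Here
\[
Y\,\defeq\,\sum_\alpha\sum_{a\geq2}a\,\theta\deg_W(\alpha)\,\xi_{\alpha,a},
\]
and $\xi_{\alpha,a}$ is the number of tokens at $\alpha$ that are active in exactly $a$ runs.

The $\xi_{\alpha,a}$ are independent Poisson variables with means at most $\theta L(j\eta)^a/a!$. Also, $\theta\deg_W(\alpha)\leq2$ and $\sum_\alpha\theta\deg_W(\alpha)\leq2n$. Since $e^{ay}-1\leq ye^{2a}/2$ for $0\leq y\leq2$, and since $e^2j\eta\leq1$, we get
\[
\ln\E\,e^Y\,\leq\,\sum_\alpha\sum_{a\geq2}\theta L\,\frac{(j\eta)^a}{a!}\left(e^{a\theta\deg_W(\alpha)}-1\right)\,\leq\,\theta Ln\sum_{a\geq2}\frac{(e^2j\eta)^a}{a!}\,\leq\,tL\,(e^2j\eta)^2.
\]
The last expression is $O(\ln^2t)$, and so it is at most $j$. Therefore $\E[Q(W)^j]\leq e^{j(2-t)}$. Markov's inequality now gives $\Prob[Q(W)>te^{-t}]\leq(e^2/t)^j\leq(e^2/t)^t$.
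\end{proof}

\subsection{Two applications of the Local Lemma}

Fix a finite set $\Sigma\subset\Gamma$. Only the finitely many vertices within distance $2$ of the sets $W_\gamma$, $\gamma\in\Sigma$, will play a role. For $\gamma\in\Sigma$, let $B_\gamma$ be the event that at least one of the following happens in the first round:
\begin{enumerate}[label=(\roman*)]
\item\label{item:Q} $Q(W_\gamma)>te^{-t}$;
\item\label{item:W} $W_\gamma$ carries more than $3t^4$ tokens;
\item\label{item:N} for some $\beta\in N[W_\gamma]$, the set $N[\beta]$ carries more than $6t^3$ tokens.
\end{enumerate}
The expected number of tokens is $\theta Ln=t^4$ in $W_\gamma$, and at most $\theta Ld^2\leq2t^3$ in $N[\beta]$. By \eqref{eq:t}, we have $d^2\leq e^t$ and $n\leq td^2\leq te^t$. Lemma~\ref{lemma:moment} and \eqref{eq:tail} thus give
\[
\Prob[B_\gamma]\,\leq\,(e^2/t)^t+e^{-t^4}+nd^2e^{-2t^3}\,\leq\,e^{-7t}.
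\]
The event $B_\gamma$ is determined by the numbers of tokens within distance $2$ of $W_\gamma$. If it shares a variable with $B_{\gamma'}$, then $W_{\gamma'}$ contains a vertex within distance $4$ of $W_\gamma$. There are at most $nd^8$ such vertices, and each belongs to $W_{\gamma'}$ for exactly $n$ elements $\gamma'\in\Gamma$. This leaves at most $n^2d^8\leq t^2e^{6t}$ possibilities for $\gamma'$. As $e\cdot e^{-7t}\cdot t^2e^{6t}<1$, Theorem~\ref{theo:LLL} provides an outcome of the first round in which no $B_\gamma$ occurs. Fix this outcome, and call a vertex \emph{occupied} if it has a token.

In the second round, let $B'_\gamma$ be the event that $W_\gamma$ contains no winner. Since \ref{item:Q} fails, $\Prob[B'_\gamma]\leq te^{-t}$. Only occupied vertices can win, so $B'_\gamma$ is determined by the times of the tokens in the sets $N[\alpha]$ with $\alpha\in W_\gamma$ occupied. If $B'_\gamma$ and $B'_{\gamma'}$ share a variable, then there are occupied vertices
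\[
\alpha\in W_\gamma,\qquad\beta\in N[\alpha],\qquad\alpha'\in N[\beta]\cap W_{\gamma'}.
\]
Since \ref{item:W} and \ref{item:N} fail, for given $\gamma$ the number of such $\gamma'$ is at most
\[
3t^4\cdot6t^3\cdot6t^3\cdot n\,\leq\,108\,t^{11}d^2.
\]
By \eqref{eq:t},
\[
e\cdot te^{-t}\cdot108\,t^{11}d^2\,\leq\,\frac{108e\,(3\ln d)^{12}}{(\ln d)^{13}}\,<\,1.
\]
Theorem~\ref{theo:LLL} now provides an outcome in which the winners meet $W_\gamma$ for every $\gamma\in\Sigma$. They form the independent set we were looking for.\qed

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

Given a pattern $\phi$ and a point $x\in k^\Gamma$, write $A(x)\defeq\set{\alpha\in\Gamma : \alpha\cdot x\in V_\phi}$. To show that $F\cdot V_\phi$ traps no point, we must find for each $x$ some $\gamma\in\Gamma$ with $F^{-1}\gamma\cap A(x)=\varnothing$. The patterns for \ref{item:a} and \ref{item:b} come from the following observation.

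\begin{lemma}\label{lemma:rigid}
Let $K$ be a finite subgroup of $\Gamma$, and let $\chi$ be a homomorphism from $K$ to a group of order $k$, which we identify with the alphabet. Suppose that $D\subseteq K$ satisfies $D^{-1}D\supseteq K\setminus\ker\chi$, and let $\phi\defeq\chi|_D$. Then, for all $x\in k^\Gamma$ and $\rho\in\Gamma$, the map $\chi$ is constant on $\set{\kappa\in K : \kappa\rho\in A(x)}$.
\end{lemma}

\begin{proof}
Suppose that $\kappa_1$ and $\kappa_2$ are in this set and $\chi(\kappa_1)\neq\chi(\kappa_2)$. Write $\kappa_1\kappa_2^{-1}=\delta_1^{-1}\delta_2$ with $\delta_1,\delta_2\in D$. Then $\chi(\delta_1)\neq\chi(\delta_2)$, and yet $\chi(\delta_1)=x(\delta_1\kappa_1\rho)=x(\delta_2\kappa_2\rho)=\chi(\delta_2)$.
\end{proof}

\subsection{The main term}

In this subsection, implied constants may depend on $k$. Write $k$ as a product of powers of distinct primes, and let $R$ be the product of the finite fields of these orders. Thus $R$ is a ring with $k$ elements and at most $k$ ideals.

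We need a small linear code in $R^t$ such that every word differs from some codeword in all coordinates. Without linearity, such codes are the skirting sets of \cite{AIMV}. The squaring step in the proof below is the standard greedy construction of linear covering codes \cite{CHLL}.

\begin{lemma}\label{lemma:code}
For all large $r$, there exist an integer
\[
t\,=\,\frac{r\ln k}{\ln(k/(k-1))}-O(\ln r)
\]
and linear forms $\chi_1,\ldots,\chi_t\colon R^r\to R$, each with last coefficient $1$, such that for every $a\in R^t$ some $v\in R^r$ satisfies $\chi_i(v)\neq a_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $m\defeq\lceil2\log_2r\rceil$, $r_0\defeq r-m-1$, and $t\defeq\lfloor r_0\ln k/\ln(k/(k-1))\rfloor$. Choose a $t\times r_0$ matrix $M$ over $R$ and a vector $a\in R^t$ uniformly and independently. Let $Y$ be the number of $v\in R^{r_0}$ such that $a-Mv$ has no zero entry. Then $\E Y=k^{r_0}(1-1/k)^t$.

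Given $v,v'\in R^{r_0}$, let $I$ be the ideal generated by the entries of $v-v'$, and let $u\defeq k/|I|$. The vectors $a-Mv$ and $M(v-v')$ are independent, and they are uniform in $R^t$ and $I^t$, respectively. Hence $v$ and $v'$ are both counted by $Y$ with probability
\[
\left(1-\frac2k+\frac{u}{k^2}\right)^t\,=\,\left(1-\frac1k\right)^{2t}\left(1+\frac{u-1}{(k-1)^2}\right)^t.
\]
The expression $\ln(1+(u-1)/(k-1)^2)$ is a convex function of $\ln u$. It vanishes at $u=1$ and equals $\ln(k/(k-1))$ at $u=k$. Therefore
\[
\left(1+\frac{u-1}{(k-1)^2}\right)^t\,\leq\,\left(\frac{k}{k-1}\right)^{t\log_ku}\,\leq\,u^{r_0}.
\]
At most $k^{2r_0}u^{-r_0}$ pairs $(v,v')$ give rise to the ideal $I$, so each ideal contributes at most $(\E Y)^2$ to $\E[Y^2]$. It follows that $\Prob[Y>0]\geq(\E Y)^2/\E[Y^2]\geq1/k$.

We can thus fix $M$ so that the set $U$ of all $a$ with $Y=0$ has density at most $1-1/k$ in $R^t$. Appending a column $c$ to $M$ replaces $U$ by a subset of $U\cap(U+c)$. The average of the density of $U\cap(U+c)$ over all $c$ is the square of the density of $U$. After $m$ suitable columns have been appended, the density of $U$ is at most $(1-1/k)^{2^m}\leq e^{-r^2/k}<k^{-t}$, and so $U$ is empty. Finally, append a column of ones, and let $\chi_1,\ldots,\chi_t$ be given by the rows of the resulting matrix.
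\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}\ref{item:a}]
Let $d$ be large, and let $s$ be the largest integer with $y\defeq d/k^s\geq(\ln d)^3$. Then $s\ln k=\ln d-O(\ln\ln d)$. For all large $z$, the interval $[z-z^{0.525},z]$ contains a prime \cite{BHP}. We may therefore pick a prime $q$ with
\[
y\,(1-O(1/\ln d))\,\leq\,q\,\leq\,y-2.
\]
By Singer's theorem \cite{Sin}, the cyclic group $C$ of order $q^2+q+1$ has elements $y_1,\ldots,y_{q+1}$ such that every nonzero element of $C$ is a difference of two of them. Put $y_0\defeq y_1$. Now every element of $C$, including $0$, equals $y_i-y_j$ for some $i\neq j$.

Let $R_s$ be obtained from $R$ by replacing each field by its extension of degree $s$. All these extensions have at least $2^s\geq q+2$ elements, so there are $c_0,\ldots,c_{q+1}\in R_s$ whose pairwise differences are invertible. Define the additive group $K\defeq R_s^2\times C$ and its subset
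\[
D\,\defeq\,\set{(v,c_iv,y_i) : v\in R_s,\ 0\leq i\leq q+1}.
\]
Then $|D|\leq(q+2)k^s\leq d$. For $i\neq j$, the map $(v,v')\mapsto(v-v',c_iv-c_jv')$ is a bijection of $R_s^2$, and hence $D-D=K$.

Identify $R_s^2$ with $R^r$ as an $R$-module, where $r\defeq2s$, and take $t$ and $\chi_1,\ldots,\chi_t$ from Lemma~\ref{lemma:code}. Let $\chi\colon R^r\to R$ be the last coordinate. We regard $\chi$ and the $\chi_i$ as homomorphisms on $K=R^r\times C$ that ignore the factor $C$. Since $\chi_i$ has last coefficient $1$, replacing the last $R$-coordinate of $\kappa\in K$ by $\chi_i(\kappa)$ defines an automorphism $\psi_i$ of $K$, and $\chi\circ\psi_i=\chi_i$.

Embed the finite group $(K\rtimes\mathrm{Aut}(K))\times\Z/t\Z$ in $\Gamma$, and switch to multiplicative notation. The elements $\rho_i\defeq(\psi_i,i)$, $1\leq i\leq t$, lie in distinct cosets of $K$, and $\rho_i\kappa\rho_i^{-1}=\psi_i(\kappa)$ for $\kappa\in K$. Let $\phi\defeq\chi|_D$ and $H\defeq\ker\chi$, and define $F$ by
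\[
F^{-1}\,\defeq\,H\rho_1\cup\cdots\cup H\rho_t.
\]

Consider any $x\in k^\Gamma$. By Lemma~\ref{lemma:rigid}, there are $a_1,\ldots,a_t\in R$ such that $\chi(\kappa)=a_i$ whenever $\kappa\in K$ and $\kappa\rho_i\in A(x)$. Choose $\gamma\in K$ with $\chi_i(\gamma)\neq a_i$ for all $i$. Then each of the sets
\[
H\rho_i\gamma\,=\,H\psi_i(\gamma)\rho_i\,=\,\set{\kappa\rho_i : \kappa\in K,\ \chi(\kappa)=\chi_i(\gamma)}
\]
misses $A(x)$. Thus $F\cdot V_\phi$ traps no point, while
\[
|F|\,=\,\frac tk\,|K|\,\geq\,\frac{2s\ln k-O(\ln s)}{\lambda_k}\,(k^sq)^2\,\geq\,\frac{d^2}{\lambda_k}\left(2\ln d-O(\ln\ln d)\right).\qedhere
\]
\end{proof}

\subsection{The error term}

In the last proof, $\gamma$ was always found in $K$. We gain a second-order term by searching in a larger group that also permutes the relevant cosets of $K$. Its construction follows the description of regular affine groups familiar from the theory of braces \cite{Rum}.

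Let $j$ be a large even integer and let $q\defeq2^j$. The ring $B\defeq\F_2[z]/(z^{j+1})$ has unit group $P\defeq1+zB$, of order $q$. The inclusion $P\subset B$ extends to a surjective ring homomorphism $f$ from the group algebra $\F_2[P]$ to $B$. Let $\Lambda$ be the set of all bijections
\[
g\colon\F_2[P]\to\F_2[P],\quad g(a)=w+ua,\qquad\text{where }w\in\F_2[P]\text{ and }u=1+zf(w)\in P.
\]
If $u=1+zf(w)$ and $u'=1+zf(w')$, then $1+zf(w+uw')=uu'$. Hence $\Lambda$ is a group under composition, and $\pi(g)\defeq u$ defines a surjective homomorphism $\pi\colon\Lambda\to P$. The map $g\mapsto g(0)$ is a bijection onto $\F_2[P]$, so $|\Lambda|=2^q$ and $\Lambda$ acts transitively on $\F_2[P]$.

Let $c(w)\in\F_2$ be the coefficient in $w$ of the identity of $P$. Define
\[
\omega(g)\defeq c(g(0)),\qquad E\defeq\set{g\in\Lambda : \omega(g)=1},\qquad\Lambda_0\defeq\ker\pi.
\]
Then $|E|=2^{q-1}$. The group $\Lambda_0$ consists of the translations by elements of the ideal $\set{w : zf(w)=0}$. This ideal has $2^q/q>1$ elements and is invariant under multiplication by $P$, so $c$ is not identically zero on it. Thus $\omega$ restricts to a surjective homomorphism $\Lambda_0\to\F_2$.

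\begin{lemma}\label{lemma:cube}
Let $A\subseteq\Lambda$, and suppose that $\omega$ is constant on $\set{\kappa\in\Lambda_0 : \kappa g\in A}$ for each $g\in\Lambda$. Then $E\gamma\cap A=\varnothing$ for some $\gamma\in\Lambda$.
\end{lemma}

\begin{proof}
We have $\omega(\kappa g)=\omega(\kappa)+\omega(g)$ for all $\kappa\in\Lambda_0$ and $g\in\Lambda$. So there are values $a_u\in\F_2$, $u\in P$, with $\omega(g)=a_{\pi(g)}$ for all $g\in A$. Let $a\defeq\sum_{u}a_uu^{-1}\in\F_2[P]$. Every $g\in A$ satisfies $c(g(a))=\omega(g)+a_{\pi(g)}=0$. Choose $\gamma\in\Lambda$ with $\gamma(a)=0$. If $g\gamma\in A$, then $\omega(g)=c(g\gamma(a))=0$, and so $g\notin E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}\ref{item:b}]
Embed $\Lambda^3\rtimes\langle\rho\rangle$ in $\Gamma$, where $\rho$ has order $3$ and permutes the factors cyclically. Let $K\defeq\Lambda_0\times\Lambda\times\Lambda$. Then $|K|=2^{3q-j}=4m^2$, where $m$ is a power of $2$. For $\kappa=(\kappa_1,\kappa_2,\kappa_3)\in K$, set
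\[
\chi(\kappa)\defeq\omega(\kappa_1)\qquad\text{and}\qquad\psi(\kappa)\defeq(\pi(\kappa_2),\pi(\kappa_3)).
\]
The homomorphism $(\chi,\psi)\colon K\to\F_2\times P\times P$ is surjective. Its kernel is a $2$-group of order $2m^2/q^2\geq m$, so it has a subgroup $D_0$ of order $m$.

An element $1+b\in P$ squares to $1$ exactly when $b\in z^{j/2+1}B$, which leaves $\sqrt q$ choices for $b$. Hence exactly $q$ elements of $P\times P$ are their own inverses, and there is a set $Y$ of size $(q^2+q)/2$ with $Y\cup Y^{-1}=P\times P$. The set
\[
S\,\defeq\,\set{\kappa\in K : \chi(\kappa)=1,\ \psi(\kappa)\in Y}
\]
has $m^2(1+1/q)$ elements, is a union of right cosets of $D_0$, and satisfies $S\cup S^{-1}=K\setminus\ker\chi$. Let $D_1$ be a set of representatives of these cosets, and let $D\defeq D_0\cup D_1$. Then $D^{-1}D\supseteq S\cup S^{-1}$. Lemma~\ref{lemma:rigid} therefore applies to the pattern $\phi\defeq\chi|_D$, which has size $d\defeq m(2+1/q)$. Define $F$ by
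\[
F^{-1}\,\defeq\,\bigcup_{i=0}^2\,(E\times\Lambda\times\Lambda)\rho^i.
\]

Given $x\in2^\Gamma$, let $A_i$ be the set of all $g\in\Lambda$ such that $(g,g',g'')\rho^i\in A(x)$ for some $g',g''\in\Lambda$. Lemma~\ref{lemma:rigid}, applied to the cosets $K(g,1,1)\rho^i$, shows that $A_i$ satisfies the hypothesis of Lemma~\ref{lemma:cube}. Pick $\gamma_i\in\Lambda$ with $E\gamma_i\cap A_i=\varnothing$. Let $\gamma\in\Lambda^3$ be such that the first coordinate of $\rho^i\gamma\rho^{-i}$ is $\gamma_i$ for $i=0,1,2$. Then $F^{-1}\gamma=\bigcup_i(E\gamma_i\times\Lambda\times\Lambda)\rho^i$ misses $A(x)$. So $F\cdot V_\phi$ traps no point.

It remains to compare $|F|$ with $d$. We have $|K|=d^2(1-O(1/q))$ and $\log_2d=(3q-j)/2+O(1/q)$, whence $j=\log_2\log_2d+O(1)$. Consequently,
\[
|F|\,=\,3\cdot2^{3q-1}\,=\,\frac{3q}{2}\,|K|\,\geq\,d^2\left(\log_2d+\tfrac12\log_2\log_2d-O(1)\right).\qedhere
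\]
\end{proof}

\subsection{Groups with large abelian subgroups}

Here we combine a pattern whose occurrences must be sparse with Newman's random construction of sets that cover inefficiently \cite{New}; see also \cite[\S4]{BJR}.

\begin{proof}[Proof of Theorem~\ref{theo:lower}\ref{item:c}]
Let $d$ be large. We work in an abelian subgroup of $\Gamma$, written additively. We first find a pattern $\phi$ of size at most $d$, and sets $B$ and $C$ with $|B|=M$ and $|C|=\ell M$, such that:
\begin{itemize}
\item $M=\Omega(d^2)$ and $\ell=\Theta(\ln^2M)$;
\item every nonzero element of $B-B$ equals $\delta-\delta'$ for some $\delta,\delta'$ with $\phi(\delta)\neq\phi(\delta')$;
\item $B+C$ is covered by $\ell+1$ translates of $B$.
\end{itemize}

If the cyclic subgroups of $\Gamma$ have unbounded order, take one that is infinite or sufficiently large, and denote the multiples of a generator by integers. Put $m\defeq\lfloor d/2\rfloor$, $M\defeq m^2$, and $\ell\defeq\lceil\ln^2M\rceil$. Let $\phi$ be $0$ on $\set{0,\ldots,m-1}$ and $1$ on $\set{m,2m,\ldots,m^2}$. Let $B\defeq\set{0,\ldots,M-1}$ and $C\defeq\set{0,\ldots,\ell M-1}$.

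Otherwise $\Gamma$ has bounded exponent, and so there is a prime $p$ such that $\F_p^r$ embeds in $\Gamma$ for all $r$. Let $s$ be maximal with $3p^s\leq d$, and take $r$ large. In $\F_p^r$, choose a subspace $B=B_0\oplus B_1$ with $\dim B_0=\dim B_1=s$, a vector $v\notin B$, and a subspace $C\supseteq B$ in which $B$ has index $\ell\in[\ln^2M,\,p\ln^2M]$. Let $\phi$ be $0$ on $B_0\cup\set{v}$ and $1$ on $(B_1\setminus\set{0})\cup(v+(B_0\setminus\set{0}))$.

In both cases the three conditions hold. By the second, $A(x)$ has at most one element in each translate of $B$. By the third, $|A(x)\cap(B+C)|\leq\ell+1$ for all $x\in k^\Gamma$.

Fix a small $\epsilon>0$. Form $W\subseteq C$ by including each element independently with probability $\eta\defeq(1-\epsilon)(\ln M)/\ell$. Consider a set $A\subseteq B+C$ with $|A|\leq\ell+1$. We can greedily select at least $M/(\ell+1)^2$ elements $\gamma\in B$ for which the sets $A-\gamma$ are pairwise disjoint. Each of these sets is missed by $W$ with probability at least $(1-\eta)^{\ell+1}=M^{-1+\epsilon+o(1)}$, independently of the others. So $W$ meets all of them with probability at most $\exp(-M^{\epsilon+o(1)})$.

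There are only $\exp(O(\ln^3M))$ choices for $A$, and $|W|\geq(1-2\epsilon)M\ln M$ with probability $1-o(1)$. Hence some $W$ of at least this size has the property that every such $A$ misses $W+\gamma$ for some $\gamma\in B$. Since $W+\gamma\subseteq B+C$, it follows that $F\cdot V_\phi$ traps no point for $F\defeq-W$. Thus $n_\Gamma(k,d)\geq(1-o(1))M\ln M$. In the cyclic case, $M\ln M=(1/2+o(1))\,d^2\ln d$.
\end{proof}

\end{document}
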